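\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iso}{\cong}

\title[Finite and abelian graph incidence groups]{A short proof of the forbidden
minor theorems for finite and abelian graph incidence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graph incidence group of a two-coloured graph governs the perfect quantum
strategies of an associated nonlocal game. Paddock, Russo, Silverthorne, and
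Slofstra determined the forbidden minors for this group to be finite, and for it
to be abelian. Their proof goes through Lov\'asz's classification of graphs
without two disjoint cycles, and depends on a rewriting system found by
computer. We give a short, self-contained proof of both theorems that needs
neither. After splitting off central involutions, every connected graph without
two disjoint cycles reduces to $K_1$, $K_5$, or $K_{3,n}$. The groups of
$K_{3,n}$ are then handled by one identity and one table of nine affine maps. It
also follows that a graph incidence group has property (T) only when it is
finite.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A linear system nonlocal game asks two separated players to convince a referee
that they hold a solution of a system of equations over $\Z_2$. Entangled
players can sometimes succeed although no solution exists, as the magic square
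and magic pentagram show \cite{Mer90,Per91}. Perfect strategies are governed by
the representations of a finitely presented group, the \emph{solution group} of
the system \cite{CM14,CLS17}. Every finitely presented group embeds in a
solution group \cite{Slo20}, so structure theorems can be expected only for
special systems.

One special class comes from graphs. There is a variable for each edge of a
graph $G$ and an equation for each vertex $v$, whose right-hand side
$b(v)\in\Z_2$ is called the colour of $v$. The solution group $\Gamma(G,b)$ is
known as a \emph{graph incidence group}. Call $b$ even or odd according to the
parity of $\sum_v b(v)$. Arkhipov \cite{Ark12} proved that for connected $G$ and
odd $b$, a perfect quantum strategy exists exactly when $G$ is nonplanar.
Paddock, Russo, Silverthorne, and Slofstra \cite{PRSS23} showed that taking a
minor of $(G,b)$ replaces $\Gamma(G,b)$ by a quotient. Hence, on connected
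graphs, each quotient closed property has a finite list of forbidden minors.
They found the list for two properties. Below, $C_2$ is a pair of parallel
edges, and to \emph{avoid} a graph is to have no minor isomorphic to it.

\begin{theorem}[{\cite[Theorem 1.4]{PRSS23}}]\label{thm:finite}
For any $\Z_2$-coloured graph $(G,b)$, the group $\Gamma(G,b)$ is finite exactly
when $G$ avoids both $C_2\sqcup C_2$ and $K_{3,6}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{PRSS23}}]\label{thm:abelian}
For connected $G$, the group $\Gamma(G,b)$ is abelian exactly when $(G,b)$
avoids $(C_2\sqcup C_2,c)$ for all $c$, $(K_{3,4},c)$ for even $c$, and
$(K_{3,3},c)$ and $(K_5,c)$ for odd $c$.
\end{theorem}

The original proof starts from Lov\'asz's classification of graphs without two
disjoint cycles \cite{Lov65}, and studies its four families in turn. The groups
of $K_{3,3}$ and $K_5$ are identified using van Kampen pictures and central
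products, and those of $K_{3,4}$ and $K_{3,5}$ need separate commutator
calculations. For $K_{3,6}$, infiniteness is read off from a rewriting system
found and checked by computer. Theorem \ref{thm:abelian} also uses the theorems
of Arkhipov and Wagner on planarity.

The purpose of this paper is to prove both theorems directly from the
presentation, with none of these tools. The main observation is that if the two
ends of an edge together meet every cycle, then the generator of that edge is
central. Removing such edges, and suppressing vertices of small degree, leaves
so few graphs that they can be listed by a short argument. This gives a single
statement covering both theorems and both parities:

\begin{prop}\label{prop:reduction}
If $G$ is connected and has no two disjoint cycles, then
\begin{equation*}
    \Gamma(G,b)\iso\Gamma(H,c)\times\Z_2^k
\end{equation*}
for some $k\geq0$ and some minor $(H,c)$ of $(G,b)$, where $H$ is $K_1$, $K_5$,
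or $K_{3,n}$ with $n\geq3$.
\end{prop}

For $K_{3,n}$, one identity proves finiteness for all $n\leq5$ at once. It also
explains the threshold: when $n\leq 5$, every subset of an $n$-element set or
its complement has at most two elements. For $n=6$, an affine version of the
magic square gives an infinite, virtually abelian quotient. This settles Problem
6.2 of \cite{PRSS23}, which asks for the forbidden minors for Kazhdan's property
(T):

\begin{cor}\label{cor:T}
$\Gamma(G,b)$ has property (T) if and only if it is finite.
\end{cor}

Several ingredients have earlier sources. The minor formalism of Section
\ref{sec:minors} is that of \cite{PRSS23}, and is reproved only for
completeness. Lemmas \ref{lem:generate} and \ref{lem:split} generalize arguments
applied to particular families in \cite[Sections 5.1 and 5.3]{PRSS23}. The
calculation for $K_5$ is a picture from that paper written as a word, and the
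device of repeating the rows of an array is also taken from there. Lemma
\ref{lem:graphs} is a special case of the classifications of Dirac \cite{Dir63}
and Lov\'asz \cite{Lov65}; we prove it by the standard method of deleting a
shortest cycle.

On the group theory side, Lemma \ref{lem:K3n} rests on the elementary abelian
case of Sidki's finiteness theorem for weakly commuting groups \cite{Sid80},
whose short proof we include. The auxiliary group $H_{3,3}$, shown to be
infinite by computer in \cite{PRSS23}, turns out to have been studied in another
presentation by Oliveira and Sidki \cite[Section 4]{OS09}. They proved it
infinite using a four-dimensional affine representation. It appears again in
\cite[Theorem D]{SRO26}; see Remark \ref{rmk:sidki}. We therefore claim no
priority for the existence of an action like the one in Lemma \ref{lem:square},
which we write in coordinates that make the relations visible. What we add is
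the reduction in Proposition \ref{prop:reduction}, and the link between graph
incidence groups and weak commutativity.

Proposition \ref{prop:reduction} is proved in Section \ref{sec:reduction}.
Section \ref{sec:groups} treats $K_5$ and $K_{3,n}$, and completes the proofs of
the two theorems and the corollary. Section \ref{sec:open} records a remaining
question.

\section{Graph incidence groups and minor operations}\label{sec:minors}

In this section we recall the definitions and the effect of taking minors.
Graphs are finite and loopless, but may have parallel edges. Disjoint always
means vertex disjoint, so $G$ avoids $C_2\sqcup C_2$ if and only if it has no
two disjoint cycles. We write $E(v)$ for the set of edges at $v$. A \emph{leaf}
of a forest is a vertex of degree at most one. Thus every component of a forest
has a leaf, and a component with an edge has at least two.

\begin{defn}
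Given $b:V(G)\to\Z_2$, the group $\Gamma(G,b)$ has generators $J$ and $x_e$ for
$e\in E(G)$, each of square $1$. For every vertex $v$, the generators $J$ and
$x_e$ with $e\in E(v)$ are required to commute pairwise and to satisfy the
\emph{product relation}
\begin{equation*}
    \prod_{e\in E(v)}x_e=J^{b(v)}.
\end{equation*}
We write $A_v$ for the abelian subgroup that they generate.
\end{defn}

The element $J$ is central, and $\Gamma(G):=\Gamma(G,b)/\langle J\rangle$ does
not depend on $b$. Clearly $\Gamma(G,0)\iso\Gamma(G)\times\Z_2$, and
$\Gamma(G,b)$ is finite if and only if $\Gamma(G)$ is.

A \emph{minor} of $(G,b)$ is a coloured graph obtained by a sequence of the
following operations:
\begin{enumerate}[(1)]
    \item deleting an edge;
    \item contracting an edge $uv$ that has no parallel edge, the new vertex
        receiving colour $b(u)+b(v)$;
    \item deleting an isolated vertex of colour $0$;
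    \item \emph{toggling} an edge, that is, changing the colours of both ends.
\end{enumerate}
The more general contractions and vertex deletions of \cite{PRSS23} are
composites of these. Ignoring colours gives the usual notion of minor.

\begin{lemma}\label{lem:minor}
Up to an isomorphism preserving $J$, deleting $e$ adds the relation $x_e=1$ to
$\Gamma(G,b)$, contracting $e=uv$ adds the relations $[A_u,A_v]=1$, and
operations (3) and (4) do not change the group. In particular, the group of any
minor of $(G,b)$ is a quotient of $\Gamma(G,b)$.
\end{lemma}
\begin{proof}
The claims for (1) and (3) are immediate, and (4) is the substitution
$x_e\mapsto Jx_e$. For (2), impose $[A_u,A_v]=1$ and use the product relation at
$u$ to eliminate $x_e$. The remaining generators at $u$ and $v$ all commute, so
the square and commutation relations involving $x_e$ are redundant. The product
relation at $v$ becomes the product relation at the new vertex.
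\end{proof}

Taking $b=0$ and factoring out $J$, we see that $\Gamma(H)$ is a quotient of
$\Gamma(G)$ whenever $H$ is a minor of $G$.

\begin{lemma}\label{lem:parity}
Let $G$ be connected. Any two colourings of $G$ with the same parity are related
by toggling. Moreover, $(H,c)$ is a minor of $(G,b)$ if and only if $H$ is a
minor of $G$ and $c$ has the parity of $b$.
\end{lemma}
\begin{proof}
Toggling all edges of a path changes only the colours of its ends, which proves
the first claim. All four operations preserve parity, giving one direction of
the second. For the other, fix a sequence of uncoloured operations turning $G$
into $H$. For each $w\in V(H)$, give colour $c(w)$ to one vertex of $G$ that
becomes $w$, and give colour $0$ to all other vertices of $G$. This colouring
can be reached from $b$ by toggling. The fixed sequence now deletes only
vertices of colour $0$, and ends at $(H,c)$.
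\end{proof}

These lemmas already give the general existence result
\cite[Corollary 1.3]{PRSS23}, which we will not need later.

\begin{cor}
Let $\mathsf P$ be a property of pairs $(\Gamma,J)$ that passes to quotients.
There is a finite set $\mathcal F$ of coloured graphs such that, for connected
$G$, the pair $(\Gamma(G,b),J)$ has $\mathsf P$ exactly when $(G,b)$ avoids
$\mathcal F$.
\end{cor}
\begin{proof}
By the Robertson--Seymour theorem \cite{RS04}, any class of finite graphs has
finitely many minor-minimal members up to isomorphism. For each parity, take the
minimal connected graphs for which $\mathsf P$ fails in that parity, and colour
each with that parity. The resulting set works by Lemmas \ref{lem:minor} and
\ref{lem:parity}.
\end{proof}

\section{Reducing graphs without two disjoint cycles}\label{sec:reduction}

In this section we prove Proposition \ref{prop:reduction}. We first show how to
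remove an edge whose ends meet every cycle, and then list the graphs in which no
reduction is possible.

\subsection{Central edges}

\begin{lemma}\label{lem:generate}
If $S\subseteq V(G)$ and $G\setminus S$ is a forest, then $\Gamma(G,b)$ is
generated by $J$ and the subgroups $A_s$ with $s\in S$.
\end{lemma}
\begin{proof}
This is clear when $S=V(G)$. Otherwise let $w$ be a leaf of $G\setminus S$. At
most one edge at $w$ has no end in $S$, and the product relation at $w$
expresses its generator in terms of $J$ and the others. So adding $w$ to $S$
does not enlarge the subgroup generated, and we finish by induction.
\end{proof}

\begin{lemma}\label{lem:split}
If the edge $e=uv$ lies on a cycle and $G\setminus\{u,v\}$ is a forest, then
$\Gamma(G,b)\iso\Gamma(G\setminus e,b)\times\Z_2$.
\end{lemma}
\begin{proof}
The element $x_e$ commutes with $A_u$ and $A_v$, so it is central by Lemma
\ref{lem:generate}. Choose a cycle through $e$. It has an even number of edges
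at each vertex, so there is a homomorphism $\lambda:\Gamma(G,b)\to\{\pm1\}$
sending the generators of its edges to $-1$ and all other generators to $1$.
Hence $\Gamma(G,b)=\ker\lambda\times\langle x_e\rangle$ with
$\langle x_e\rangle\iso\Z_2$, and
$\ker\lambda\iso\Gamma(G,b)/\langle x_e\rangle\iso\Gamma(G\setminus e,b)$.
\end{proof}

\subsection{Graphs that cannot be reduced}

\begin{lemma}\label{lem:graphs}
Let $G$ be a non-empty simple graph with minimum degree at least three and no
two disjoint cycles. If $G\setminus\{u,v\}$ contains a cycle for every edge
$uv$, then $G$ is $K_5$, or $K_{3,n}$ with $n\geq3$.
\end{lemma}
\begin{proof}
Let $C$ be a shortest cycle. It has no chords, so $F=G\setminus V(C)$ is a
non-empty forest. Each leaf of $F$ has at least two neighbours on $C$, and so
lies on a cycle of length at most $|C|/2+2$. Therefore $|C|\leq4$.

\emph{Suppose $|C|=3$.} Let $\ell$ be a leaf of $F$, and write $C=uvw$ with
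$\ell$ adjacent to $u$ and $v$. By hypothesis some cycle misses $u$ and $v$. Any
such cycle meets both triangles $uvw$ and $uv\ell$, so it passes through $w$ and
$\ell$. As $\ell$ is a leaf of $F$, the cycle must use the edge $\ell w$ and an
edge of $F$ at $\ell$. Thus every leaf of $F$ is adjacent to all of $C$, and is
not isolated in $F$. The same argument now applies to every leaf and every
labelling of $C$, and shows:
\begin{enumerate}
    \item[$(*)$] a cycle missing two vertices of $C$ contains the edges from the
        third vertex to all the leaves of $F$.
\end{enumerate}
So $F$ has at most two leaves, and is therefore a path with at least one edge.
An inner vertex of this path would have a neighbour on $C$. Together with that
neighbour and one end segment of $F$, it would form a cycle violating $(*)$.
Hence $F$ is a single edge, and $G=K_5$.

\emph{Suppose $|C|=4$.} Then $G$ has no triangles, so a leaf of $F$ is adjacent
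to two opposite vertices $u,v$ of $C$. The set $N$ of all common neighbours of
$u$ and $v$ is independent and has at least three elements. Let
$F'=G\setminus(N\cup\{u,v\})$, a subforest of $F$. By the degree condition,
every vertex of $N$ has a neighbour in $F'$.

A leaf of $F'$ has at least two neighbours in $N\cup\{u,v\}$. It is not adjacent
to both $u$ and $v$, since it is not in $N$. Nor is it adjacent to one of them
and to a vertex of $N$, since there are no triangles. So all these neighbours
lie in $N$. Moreover:
\begin{enumerate}
    \item[$(**)$] any two leaves of $F'$ together have at most three neighbours
        in $N$.
\end{enumerate}
Otherwise we could choose two neighbours of one leaf and two other neighbours of
the second, and obtain disjoint $4$-cycles through $u$ and through $v$.

In particular, any two leaves of $F'$ have a common neighbour $w\in N$. If they
lay in the same component, then $w$ and the path between them would form a cycle
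disjoint from the $4$-cycle on $u$, $v$, and two other vertices of $N$. So $F'$
has no edges, and each of its vertices has at least three neighbours, all in
$N$. If $F'$ is a single vertex, then it is adjacent to all of $N$, and
$G=K_{3,|N|}$. Otherwise $(**)$ shows that all vertices of $F'$ have the same
three neighbours. These make up all of $N$, and $G=K_{3,|V(F')|+2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
We use induction on the number of edges, noting that the absence of two disjoint
cycles passes to minors. If there are no edges, then $G=K_1$.

Suppose a vertex $v$ has degree one, or has degree two and distinct neighbours.
Let $e=uv$ be an edge at $v$. The product relation at $v$ gives
$A_v=\langle J,x_e\rangle\subseteq A_u$. By Lemma \ref{lem:minor}, contracting
$e$ does not change the group, and we are done by induction.

Now suppose there is no such vertex. Then every edge lies on a cycle. Indeed,
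all degrees are at least two, so each side of a bridge would contain a cycle. If
$G\setminus\{u,v\}$ is a forest for some edge $e=uv$, we apply Lemma
\ref{lem:split}, and then induction to the connected graph $G\setminus e$.
Otherwise every edge is disjoint from some cycle. In that case $G$ is simple,
since parallel edges form a cycle themselves. Its minimum degree is then at
least three, and by Lemma \ref{lem:graphs} we can take $(H,c)=(G,b)$.
\end{proof}

\section{The groups of $K_5$ and $K_{3,n}$}\label{sec:groups}

In this section we establish the facts about $K_5$ and $K_{3,n}$ that the
theorems require. The generators of $\Gamma(K_{3,n})$ form an $n\times3$ array
with rows $(p_i,q_i,r_i)$ for $1\leq i\leq n$. The relations say that every
entry has square $1$, and that the entries of each row and of each column
commute and have product $1$.

\subsection{Finite and abelian groups}

\begin{lemma}\label{lem:K5}
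$\Gamma(K_5)$ is abelian.
\end{lemma}
\begin{proof}
Number the vertices $1,\ldots,5$. Substituting the product relations at
$1,3,2,4$ into the one at $5$ gives
\begin{align*}
    1=x_{15}x_{35}x_{25}x_{45}
     &=(x_{14}x_{12}x_{13})(x_{13}x_{34}x_{23})
       (x_{23}x_{12}x_{24})(x_{24}x_{34}x_{14})\\
     &=x_{14}(x_{12}x_{34})^2x_{14}.
\end{align*}
So $x_{12}$ and $x_{34}$ commute. By symmetry the generators of any two disjoint
edges commute, and those of adjacent edges commute by definition.
\end{proof}

\begin{lemma}\label{lem:K3n}
$\Gamma(K_{3,n})$ is finite for $n\leq5$, and abelian for $n=3$.
\end{lemma}
\begin{proof}
For $S\subseteq\{1,\ldots,n\}$, put $p_S=\prod_{i\in S}p_i$,
$q_S=\prod_{i\in S}q_i$, and $t_S=p_Sq_S$. Writing $\triangle$ for symmetric
difference, we have
\begin{equation}\label{eq:key}
    t_S\,t_T^{-1}=p_Sq_Sq_Tp_T=p_T\,t_{S\triangle T}\,p_T.
\end{equation}
Now $t_\emptyset=1$ and $t_{\{i\}}=r_i$, and \eqref{eq:key} shows that
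$t_{\{i,j\}}$ is conjugate to $r_ir_j$ for $i\neq j$. Thus $t_S^2=1$ whenever
$|S|\leq2$. Since the columns have product $1$, replacing $S$ by its complement
does not change $t_S$. So if $n\leq5$, then $t_S^2=1$ for every $S$.

By \eqref{eq:key} again, $(t_St_T)^2=1$ for all $S$ and $T$. Hence the elements
$t_S$ commute, and generate a finite group $L$. The same equation shows that $L$
is normalized by the finite group $P=\langle p_1,\ldots,p_n\rangle$. The finite
subgroup $LP$ contains every $p_i$, $r_i$, and $q_i=p_ir_i$, so it is the whole
group.

If $n=3$ and $\{i,j,k\}=\{1,2,3\}$, then $t_{\{i,j\}}=t_{\{k\}}=r_k=r_ir_j$.
With $S=\{i\}$ and $T=\{j\}$, equation \eqref{eq:key} becomes $r_k=p_jr_kp_j$.
So the first and third columns commute with each other, and they generate the
group.
\end{proof}

\subsection{Infinite and nonabelian groups}

\begin{lemma}\label{lem:square}
$\Gamma(K_{3,6})$ has an infinite, virtually abelian quotient. The groups
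$\Gamma(K_{3,4})$ and $\Gamma(K_{3,3},b)$, for $b$ odd, are nonabelian.
\end{lemma}
\begin{proof}
Consider the nine affine involutions of $\R^4$ that send $(w,x,y,z)$ to
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}
\hline
(w,x,-y,-z) & (w,-x,y,-z) & (w,-x,-y,z)\\ \hline
(x,w,z,y) & (y,z,w,x) & (z,y,x,w)\\ \hline
(1-x,1-w,z,y) & (1-y,z,1-w,x) & (1-z,y,x,1-w)\\ \hline
\end{array}
\end{equation*}
The first row consists of sign changes and the second of double transpositions.
The third is the second conjugated by the reflection $w\mapsto1-w$. So each row
lists the non-identity elements of a Klein four-group.

The maps in the first column act separately on $(w,x)$ and on $(y,z)$. On
$(w,x)$ they are the identity and the reflections in the perpendicular lines
$w=x$ and $w+x=1$. On $(y,z)$ they are $-1$ and two copies of the coordinate
swap. Hence they commute, and their product is
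\begin{equation*}
    \alpha:(w,x,y,z)\mapsto(1-w,1-x,-y,-z).
\end{equation*}
Cyclically permuting the coordinates $x,y,z$ permutes the columns. So the
entries of each column commute, and their product has linear part $-1$. The
product of the second column is
\begin{equation*}
    \beta:(w,x,y,z)\mapsto(1-w,-x,1-y,-z),
\end{equation*}
and $\alpha\beta$ is translation by $(0,1,-1,0)$.

If every row is written twice, then all column products become $1$, and we get
an action of $\Gamma(K_{3,6})$. Its image is infinite because it contains
$\alpha\beta$. It is virtually abelian because the linear parts are signed
permutation matrices, so that the translations have finite index.

Writing only the first two rows twice gives an action of $\Gamma(K_{3,4})$.
Taking the linear parts of the nine maps, with $J\mapsto-1$, gives a
representation of $\Gamma(K_{3,3},b)$ in which exactly the three column vertices
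have colour $1$. This is the magic square, and by Lemma \ref{lem:parity} it
covers all odd $b$. Both images contain the linear maps $(w,x,-y,-z)$ and
$(y,z,w,x)$, which anticommute.
\end{proof}

\begin{rmk}\label{rmk:sidki}
The group $H_{3,3}$ of \cite{PRSS23} is presented by a $3\times3$ array as
above, with no condition on the column products. By \eqref{eq:key}, its relation
$[r_i,r_j]=1$ can be replaced by $[p_ip_j,q_iq_j]=1$. Eliminating the $r_i$ then
gives the group $\chi(A_{2,3},S;2)$ of \cite{OS09}. Reading the rows as three
copies of the Klein four-group gives instead the group denoted
$\chi_3(C_2\times C_2)$ in \cite{SRO26}.
\end{rmk}

The last representation we need is Mermin's pentagram \cite{Mer90}.

\begin{lemma}\label{lem:pentagram}
$\Gamma(K_5,b)$ is nonabelian for $b$ odd.
\end{lemma}
\begin{proof}
Let $X$ and $Z$ be the anticommuting Pauli matrices, and let $X_i,Z_i$ act on
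the $i$th factor of $(\R^2)^{\otimes3}$. The words
\begin{equation*}
    W_1=X_1X_2X_3,\quad W_2=X_1Z_2Z_3,\quad
    W_3=Z_1X_2Z_3,\quad W_4=Z_1Z_2X_3
\end{equation*}
commute and have product $-1$. Any two share exactly one letter, and each letter
occurs in exactly two words. For $1\leq i<j\leq4$, send $x_{ij}$ to the letter
shared by $W_i$ and $W_j$. Send $x_{i5}$ to $W_i$ for $1\leq i\leq4$, and $J$ to
$-1$. This is a representation for the colouring in which only vertex $5$ has
colour $1$, and its image contains $X_1$ and $Z_1$. Lemma \ref{lem:parity} gives
the other odd colourings.
\end{proof}

\subsection{Proofs of the main theorems}

The presentation shows that $\Gamma(G)$ is the free product of the groups of the
components of $G$. In particular $\Gamma(C_2\sqcup C_2)=\Z_2*\Z_2$ is the
infinite dihedral group, which is nonabelian and virtually abelian.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
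If $G$ has $C_2\sqcup C_2$ or $K_{3,6}$ as a minor, then $\Gamma(G)$, and hence
$\Gamma(G,b)$, has an infinite virtually abelian quotient by Lemmas
\ref{lem:minor} and \ref{lem:square}.

Suppose $G$ avoids both. At most one component has a cycle, and trees have
trivial group by Lemma \ref{lem:generate} with $S=\emptyset$. Since finiteness
depends only on $\Gamma(G)$, we may assume $G$ is connected. The graph $H$ in
Proposition \ref{prop:reduction} is then $K_1$, $K_5$, or $K_{3,n}$ with
$n\leq5$. By Lemmas \ref{lem:K5} and \ref{lem:K3n}, $\Gamma(H)$ is finite. So
$\Gamma(H,c)$ and $\Gamma(G,b)$ are finite too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Every coloured graph on the list has a nonabelian group, by the observation on
$C_2\sqcup C_2$ above and Lemmas \ref{lem:square} and \ref{lem:pentagram}. By
Lemma \ref{lem:minor}, so does any coloured graph having one of them as a minor.

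Suppose $(G,b)$ avoids the list. By Lemma \ref{lem:parity}, $G$ has no two
disjoint cycles, so we may take $(H,c)$ as in Proposition \ref{prop:reduction}.
If $b$ is odd, then $G$ avoids $K_5$ and $K_{3,3}$ by Lemma \ref{lem:parity}.
Thus $H=K_1$, and $\Gamma(H,c)$ is trivial. If $b$ is even, then $G$ avoids
$K_{3,4}$, so $H$ is $K_1$, $K_5$, or $K_{3,3}$. In this case
$\Gamma(H,c)\iso\Gamma(H,0)\iso\Gamma(H)\times\Z_2$ is abelian by Lemmas
\ref{lem:K5} and \ref{lem:K3n}. Either way $\Gamma(G,b)$ is abelian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:T}]
Finite groups have property (T), the property passes to quotients, and an
amenable discrete group with property (T) is finite \cite[Chapter 1]{BHV08}. If
$\Gamma(G,b)$ is infinite, then the proof of Theorem \ref{thm:finite} provides
an infinite quotient that is virtually abelian, and hence amenable.
\end{proof}

\section{Open problems}\label{sec:open}

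Our argument does not determine the forbidden minors for amenability, which are
asked for in \cite[Problem 6.1]{PRSS23}. For graphs without two disjoint cycles,
Proposition \ref{prop:reduction} reduces that question to the following one.

\begin{problem}
For which $n\geq6$ is $\Gamma(K_{3,n})$ amenable?
\end{problem}

\end{document}
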